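\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\tm}{t_{\mathrm{mix}}}
\newcommand{\gap}{\mathrm{gap}}
\newcommand{\Rem}{\medskip\noindent\textbf{Remark.}\hspace{10pt}}

\begin{document}

\title{The Density of Diffusion Limited Aggregation\\ on a Cylinder}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study DLA on the cylinder $G\times\N$, where $G$ is a regular graph on $n$ vertices. When $G$ is an expander, we show that the expected time to reach layer $m\ge 2\log n$ is of order $mn/\log n$, and that the density of the cluster is of order $1/\log n$. The previous upper bound on the density, due to Benjamini and Yadin, was of order $1/\log\log n$. Our lower bound disproves their conjecture that the expected time is at most $mn^{\beta}$ for some $\beta<1$.

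For an arbitrary base with mixing time $\tm$, we show that the density lies between $c/\tm$ and $C\sqrt{\tm}/\log n$. The upper bound has local versions that need no assumption on $\tm$. They give vanishing density for graphs of large girth and degree at least $3$, and for lamplighter graphs over cycles.
\end{abstract}

\section{Introduction}

In diffusion limited aggregation (DLA), proposed by Witten and Sander \cite{WS}, particles arrive one at a time from far away. Each performs a random walk until it touches the cluster formed by its predecessors, and then stays there. Simulated clusters are sparse and have long arms. On Euclidean lattices this has never been proved; see \cite{BY17,DJ}.

Benjamini and Yadin \cite{BY} posed the question on a cylinder $G\times\N$, where $G$ is a $d$-regular graph on $n$ vertices. Let $T_m$ be the number of particles needed to reach layer $m$, and let $D$ be the density of the final cluster. Their main theorem says that if the mixing time of $G$ is at most $\log^2n/(\log\log n)^5$ and $n$ is large, then
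\begin{equation}\label{eq:BY}
\E[T_m]<\frac{4mn}{\log\log n},\qquad\text{and hence}\qquad D\le\frac{4}{\log\log n}.
\end{equation}
They conjectured \cite[Conjecture 2.2]{BY} that for every family of $d$-regular graphs with $n\to\infty$ there is $\beta<1$ such that $\E[T_m]\le mn^\beta$ for all $m$ and all large $n$. The conjecture is restated in the survey \cite{SH}, and we know of no improvement of \eqref{eq:BY}.

We prove three results.

The first, Theorem \ref{thm:sharp}, finds the correct order for the most quickly mixing bases. For expanders, and more generally when the uniform mixing time is $O(\log n)$, the density is of order $1/\log n$, and $\E[T_m]$ is of order $mn/\log n$ for $m\ge2\log n$.

The second, Theorem \ref{thm:upper}, is an upper bound on $\E[T_m]$ for every base. It has the following consequences.
\begin{enumerate}
\item We always have $D\le C\sqrt{\tm}/\log n$, where $\tm$ is the mixing time. This is stronger than \eqref{eq:BY} throughout the range of \eqref{eq:BY}, and it tends to $0$ whenever $\tm=o(\log^2n)$. If $\tm\le\log^{2-\varepsilon}n$, it gives $D\le C(\log n)^{-\varepsilon/2}$.
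\item Global mixing is not needed: it is enough that the walk on $G$ spreads quickly on small scales. In particular, the density tends to $0$ for some natural families whose mixing time is of order $\log^2n$, or even of order $n$.
\end{enumerate}

The third, Theorem \ref{thm:lower}, states that $\E[T_m]\ge cmn/\tm$ for every base and every $m\ge2\log n$. So the conjecture of Benjamini and Yadin is false. It fails for every family with $\tm=n^{o(1)}$, and this includes all the graphs covered by \eqref{eq:BY}. The earlier lower bound \cite[Theorem 5.1]{BY} was of order $mn^{1/20}$, for spectral gap at least $n^{-2/3}$. Under that hypothesis ours is at least of order $mn^{1/3}/\log n$.

We do not prove that the density tends to $0$ for every family of bases. This remains open for cycles and for tori of fixed dimension.

Several ideas below come from earlier work. The idea that a heavily loaded layer quickly loads the layer above it is from \cite[Section 3.1]{BY}. Bounding the speed of DLA through the largest atom of the harmonic measure is Kesten's method \cite{K87,K90}; it was extended to general graphs in \cite{BY17} and applied to finite expanders in \cite{BY16}. Our lower bound also uses the classical fact that the potential of harmonic measure is constant on the cluster. Dembo and Junge \cite{DJ} recently built martingales from this fact, to prove that DLA on a Euclidean lattice has boundary of linear size. The harmonic function that we work with is a cylinder version of the stationary harmonic measure of Procaccia and Zhang \cite{PZ}. For DLA in other nonamenable settings see \cite{BPP,Eldan}. Fronts whose speed diverges logarithmically with the population size appear in the physics literature, for instance in \cite{CKL}.

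Section \ref{sec:def} defines the process and states the first two results. Section \ref{sec:upper} proves the upper bound. Section \ref{sec:density} treats the density, by means of an estimate that is used again in Section \ref{sec:lower} to prove the lower bound. Section \ref{sec:open} lists open problems, and two appendices contain the random walk facts that we need.

\subsection{Notation}

Throughout, $G$ is a connected simple $d$-regular graph on $n\ge3$ vertices. Positive constants $c,C$ depend only on $d$ unless stated otherwise, and may change from line to line. Logarithms are natural.

Points of the product graph $G\times\Z$ are written $z=(x,y)$. We call $y=y(z)$ the height of $z$, and $G_y=G\times\{y\}$ the $y$-th layer. The walk $Z_s=(X_s,Y_s)$ runs in continuous time and crosses each edge at rate $1$. It has the same hitting distributions as simple random walk, and its two coordinates are independent. Its generator is $\Delta f(z)=\sum_{w\sim z}(f(w)-f(z))$. We write $\tau_y$ for the hitting time of $G_y$, and $p_s(x,x')$ for the transition kernel of $X$.

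For real $1\le N\le n$, the \emph{spreading time} of $G$ is
\[
\sigma(N)=\min\Big\{s\ge0:\ \sum_{x'}\min\{p_s(x,x'),1/N\}\ge\tfrac34\ \text{ for all }x\Big\}.
\]
Thus $\tm:=\sigma(n)$ is the usual total variation mixing time. Since $p_s$ is doubly stochastic, the following holds for every initial distribution:
\begin{equation}\label{eq:spread}
\parbox{0.8\textwidth}{if $s\ge\sigma(N)$, then the law of $X_s$ dominates a measure of mass at least $3/4$ whose atoms are at most $1/N$.}
\end{equation}
Put $\mathcal N(s)=\max\{N\in[1,n]:\sigma(N)\le s\}$ and
\[
S(G)=\sum_{r\ge0}\min\big\{1,\ 2^{-r}\log\mathcal N(4^r)\big\}.
\]
The \emph{uniform mixing time} $t_\infty$ is the least $s$ such that $p_s(x,x')\le\frac{5}{4n}$ for all $x,x'$. The \emph{spectral profile} is
\[
\Lambda(N)=\min\Big\{\frac{\mathcal D(f)}{\|f\|_2^2}:\ 1\le|\operatorname{supp}f|\le N\Big\},
\qquad \mathcal D(f)=\sum_{\{x,x'\}\in E(G)}(f(x)-f(x'))^2 .
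\]
Note that $\Lambda(N)\le d$. Finally, $\gap(G)$ is the smallest positive eigenvalue of the Laplacian of $G$, and $\m(G)$ is the mixing time used in \cite{BY}. By Lemma \ref{lem:compare},
\begin{equation}\label{eq:compare}
\frac1{2d}\le\tm\le t_\infty\le\frac{\log(4n)}{\gap(G)},\qquad
\tm\le C\m(G),\qquad \Lambda(\sqrt n)\ge\frac{c\log n}{t_\infty}.
\end{equation}

\section{Cylinder DLA}\label{sec:def}

\subsection{Definition}

The process is that of \cite{BY}. Start from $A_0=G_0$. Given $A_t$, let $\partial A_t$ be its outer vertex boundary in $G\times\N$, and let $M(t)$ be the lowest layer of $G\times\N$ that $A_t$ does not meet. Start a random walk at a uniform point of $G_{M(t)}$, and let $\xi_{t+1}$ be the first point of $\partial A_t$ that it visits. Set $A_{t+1}=A_t\cup\{\xi_{t+1}\}$. We write $\F_t$ for the natural filtration, and
\[
T_m=\min\{t:A_t\cap G_m\ne\emptyset\}=\min\{t:M(t)\ge m+1\}.
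\]
Each layer holds at most $n$ particles, so $T_m\le mn$.

\subsection{The field of the cluster}

It is convenient to work in $G\times\Z$ with the absorbing set
\[
K_t=A_t\cup\partial A_t\cup\{z:y(z)<0\}.
\]
It contains every layer $y\le1$, and its top layer is $M(t)$. The set $K_{t+1}$ is obtained by adding the neighbors of $\xi_{t+1}$ to $K_t$. The \emph{load} of layer $y$ is $L_t(y)=|K_t\cap G_y|$.

Let $\omega_t$ be the conditional law of $\xi_{t+1}$ given $\F_t$. This is the hitting distribution of $K_t$ from a uniform point of any layer $y\ge M(t)$, because the uniform measure is stationary for $X$.

We omit $t$ when it is fixed, and write $\tau$ for the hitting time of $K$. Define the \emph{field} and its layer average by
\[
u(z)=y(z)-\E_z[Y_\tau],\qquad \bar u(y)=\frac1n\sum_{x\in G}u(x,y).
\]
The field vanishes on $K$ and is harmonic off $K$. Moreover $u(z)-y(z)_+$ is bounded.

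\begin{lem}\label{lem:field}
For all $z$ and $y$:
\begin{enumerate}
\item[(i)] $u(z)=\lim_{R\to\infty}R\,\P_z[\tau_R<\tau]$, and $u(z)\ge(y(z)-M)_+$.
\item[(ii)] $\Delta u(z)=n\omega(z)$. In particular, $n\omega(z)=\sum_{w\sim z}u(w)$ for $z\in K$.
\item[(iii)] $\bar u(y)=\sum_z\omega(z)(y-y(z))_+$. In particular, $\bar u$ is nondecreasing and $1$-Lipschitz.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $z\notin K$, so that $1\le Y_\tau\le M$. For large $R$, optional stopping gives
$y(z)=\E_z[Y_\tau;\tau<\tau_R]+R\,\P_z[\tau_R<\tau]$. Let $R\to\infty$. The inequality follows from the limit and from $Y_\tau\le M$.

(ii) Both sides vanish off $K$. Let $z\in K$ and $R>M$, and let $g$ be the Green function of the walk killed on $K$. Decomposing according to the last jump, and using the symmetry of $g$,
\[
n\omega(z)=\sum_{w\sim z}\sum_{x}g((x,R),w)=\sum_{w\sim z}\E_w[\text{time spent in $G_R$ before $\tau$}].
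\]
Once $G_R$ is reached, the expected time spent there before $\tau$ lies between $R-M$ and $R-1$, by Lemma \ref{lem:Z}(i). Let $R\to\infty$ and use (i).

(iii) Averaging (ii) over a layer gives $\bar u(y+1)-2\bar u(y)+\bar u(y-1)=\omega(G_y)$. Also $\bar u(y)=0$ for $y\le1$. These relations determine $\bar u$.
\end{proof}

\subsection{The growth rate for quickly mixing $G$}

\begin{thm}\label{thm:sharp}
For every $d$ and $B$ there are $c,C>0$ such that the following holds. Let $G$ be a $d$-regular graph on $n$ vertices with $t_\infty\le B\log n$. Then for all $m\ge2\log n$,
\[
c\,\frac{mn}{\log n}\le\E[T_m]\le C\,\frac{mn}{\log n}.
\]
The upper bound holds for all $m\ge1$.
\end{thm}

By \eqref{eq:compare}, the hypothesis holds for every family of expanders. The lower bound needs some restriction on $m$, since $T_1=1$. Theorem \ref{thm:sharp} follows from Corollary \ref{cor:upper} and Theorem \ref{thm:lower} below, together with $\tm\le t_\infty$.

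\begin{thm}\label{thm:upper}
For every connected $d$-regular graph $G$ on $n$ vertices, every $m\ge1$ and every $1<N\le n$,
\begin{align}
\E[T_m]&\le Cmn\,\frac{1+\sqrt{\sigma(N)}}{\log N},\tag{a}\\
\E[T_m]&\le \frac{Cmn}{\Lambda(N)\log N},\tag{b}\\
\E[T_m]&\le Cmn\,\exp\big(-c\sqrt{S(G)}\big).\tag{c}
\end{align}
\end{thm}

Taking $N=n$ in (a) and $N=\sqrt n$ in (b), and using \eqref{eq:compare}, we obtain:

\begin{cor}\label{cor:upper}
For every connected $d$-regular graph $G$ on $n$ vertices and every $m\ge1$,
\[
\E[T_m]\le Cmn\,\min\Big\{\frac{\sqrt{\tm}}{\log n},\ \frac{t_\infty}{\log^2n}\Big\}.
\]
\end{cor}

Since $\tm\le C\m(G)$, the hypothesis of \eqref{eq:BY} now gives the bound $Cmn/(\log\log n)^{5/2}$.

\Rem Here are three families to which Theorem \ref{thm:upper} applies beyond the range of \eqref{eq:BY}.

\emph{Products.} The spectral profile of a Cartesian product is at least that of either factor, as one sees by applying the definition on each fiber. So the product of an expander and a cycle, each with $\sqrt n$ vertices, has $\E[T_m]\le Cmn/\log n$ by (b). Here $C$ also depends on the gap of the expander. The mixing time is of order $n$.

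\emph{Large girth.} Let $G$ have degree $d\ge3$ and girth $g$. A graph of girth at least $g$ and average degree at least $5/2$ has at least $(3/2)^{\lfloor(g-1)/2\rfloor}$ vertices \cite{AHL}. Hence every smaller set $W\subseteq G$ has at least $|W|/2$ boundary edges. By Cheeger's inequality, $\Lambda(N)\ge1/(8d)$ for $N<(3/2)^{\lfloor(g-1)/2\rfloor}$. So (b) gives $\E[T_m]\le Cmn/g$.

\emph{Lamplighters.} Let $G$ be the $3$-regular lamplighter graph $\Z_2\wr\Z_L$, in which one either moves along the cycle or flips the current lamp. Here $n=L2^L$ and $\tm\ge cL^2\ge c\log^2n$. Flipping at rate $1$ is the same as resampling the lamp at rate $2$. Let $C\le s\le L^2$. With probability at least $7/8$, the lamplighter has visited and left $\lceil c\sqrt s\rceil$ distinct sites by time $s$. Each first stay at a site contains a resampling with probability $1/2$, independently. So with probability at least $3/4$, at least $c\sqrt s/4$ lamps have been resampled. Given the path and the resampling times, these lamps are independent and uniform. Thus $\log\mathcal N(s)\ge c\sqrt s$ and $S(G)\ge c\log L$, and (c) gives $\E[T_m]\le Cmn\exp(-c\sqrt{\log\log n})$.

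\section{The time to reach a new layer}\label{sec:upper}

In \cite{BY} each new layer is estimated separately, starting from the worst possible cluster. We instead follow a score that rewards both height and load, so that load built up earlier is not wasted.

Put $q_*=4(d+2)$. A \emph{ladder} is a sequence of integers $1=N_0<N_1<\dots<N_k\le n$ whose ratios $q_i=N_i/N_{i-1}$ are at least $q_*$. We set $N_i=1$ for $i<0$. Given a ladder, the \emph{score} of $K=K_t$ is
\[
\Psi(K)=\max\{2j+i:\ j\in\Z,\ 0\le i\le k,\ L(j)\ge N_i\}.
\]
A pair $(j,i)$ attaining the maximum is called \emph{leading}. Its \emph{flux} is
\[
J=\sum_{x:\,(x,j)\in K}u(x,j+1).
\]
By maximality, a leading pair satisfies
\begin{equation}\label{eq:lead}
L(j+\ell)<N_{i+1-2\ell}\qquad\text{for all $\ell\in\Z$ with } i+1-2\ell\le k .
\end{equation}
In particular,
\begin{equation}\label{eq:above}
L(j+\ell)\le N_i\,q_*^{1-2\ell}\quad\text{for }\ell\ge1,\qquad L(j+\ell)=0\quad\text{for }\ell>i/2 .
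\end{equation}

\begin{prop}\label{prop:score}
Fix a ladder and $V>0$. Suppose that every leading pair $(j,i)$ of every possible set $K_t$ has $J\ge VN_{i-1}$. Then $\E[T_m]\le2mn/V$ for all $m\ge1$.
\end{prop}

\begin{proof}
The score is nondecreasing in $t$. Let $(j,i)$ be leading at some stopping time. It remains leading until the score increases, and until then $L(j+1)<N_{i-1}$ by \eqref{eq:lead}.

Suppose that a particle sticks at a point $(x,j)\in K$ with $u(x,j+1)>0$. Then $(x,j+1)$ is a new point of $K$, so $L(j+1)$ increases. By Lemma \ref{lem:field}(ii), each particle therefore increases $L(j+1)$ with conditional probability at least $J/n\ge VN_{i-1}/n$. The score goes up after at most $N_{i-1}$ such increases. The expected wait for this is at most $n/V$.

Finally, $\Psi(K_0)=2+k$ and $\Psi(K_t)\le2M(t)+k$. So after $2m$ increases of the score we have $M(t)\ge m+1$.
\end{proof}

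\noindent\textit{Sketch of the proof of Theorem \ref{thm:upper}.} The layers above a leading layer are too sparse to shield it, so $J\ge N_i/2$. This is enough when the ratio $q_i$ is large. However, the product of all the ratios is at most $n$, so a ladder of length $c\log n$ must have mostly bounded ratios. We put the large ratios at the top of the ladder. If $i$ is far from the top, then \eqref{eq:lead} shows that many layers below $j$ are sparse as well. A walk that spreads quickly in $G$ passes through these layers without sticking. This makes the field at layer $j+1$ large, and compensates for the small ratio.

\subsection{Leaving the leading layer}

\begin{lem}\label{lem:leave}
Let $(j,i)$ be leading. For every integer $a\ge1$ there is a probability measure $\pi$ on $G$, with atoms at most $2/N_i$, such that
\[
J\ge\frac{N_i}{2a}\sum_x\pi(x)\,u(x,j+a).
\]
Consequently $J\ge N_i/2$.
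\end{lem}

\begin{proof}
Choose a set $W$ of $N_i$ vertices $x$ with $(x,j)\in K$, and define
\[
\nu(x')=\sum_{x\in W}\P_{(x,j+1)}\big[\tau_{j+a}<\tau_j\wedge\tau,\ X_{\tau_{j+a}}=x'\big].
\]
Since $u$ is nonnegative and harmonic off $K$, optional stopping gives $J\ge\sum_x\nu(x)u(x,j+a)$. If we ignore $\tau$ and replace $W$ by $G$, the sum defining $\nu(x')$ becomes exactly $1/a$. So the atoms of $\nu$ are at most $1/a$.

If we only ignore $\tau$, the total mass becomes $N_i/a$. We bound the mass lost through $\tau$. Let $w\in K\cap G_{j+\ell}$ with $1\le\ell\le a$. A visit to $w$ lasts $1/(d+2)$ on average. By the symmetry of the Green function killed on $G_j$, and Lemma \ref{lem:Z}(i),
\[
\sum_{x\in G}\P_{(x,j+1)}[Z\text{ visits $w$ before }\tau_j]\le(d+2)\,\E_w[\text{time in $G_{j+1}$ before }\tau_j]=d+2.
\]
From $w$, the probability of reaching $G_{j+a}$ before $G_j$ is $\ell/a$. By \eqref{eq:above}, the lost mass is at most
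\[
\frac{d+2}{a}\sum_{\ell\ge1}\ell L(j+\ell)\le\frac{d+2}{a}\cdot\frac{2N_i}{q_*}=\frac{N_i}{2a}.
\]
So $\nu$ has mass at least $N_i/(2a)$, and we let $\pi$ be its normalization. For the last assertion, use $u(x,j+a)\ge j+a-M$ and let $a\to\infty$.
\end{proof}

\subsection{Passing through the lower layers}

Let $\P^b$ be the law of the walk conditioned to stay above layer $b$ forever; see Appendix \ref{app:Z}. For $b<y(z)\le R$, Lemma \ref{lem:cond}(i) gives
\begin{equation}\label{eq:hR}
\P_z[\tau_R<\tau]\ge\frac{y(z)-b}{R-b}\,\P^b_z[\tau=\infty].
\end{equation}
Letting $R\to\infty$ and using Lemma \ref{lem:field}(i),
\begin{equation}\label{eq:h}
u(z)\ge(y(z)-b)\,\P^b_z[\tau=\infty].
\end{equation}

\begin{lem}\label{lem:pass}
There is $N_*=N_*(d)$ such that the following holds. Let $N_*\le N\le n$, and take a ladder with $N_k\le N^{1/4}$. Let $(j,i)$ be leading, and let $H\ge1$ be an integer with $i+2H-1\le k$. Put
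\[
\lambda=\max_{i<i'\le i+2H-1}\log q_{i'},\qquad \gamma=\min\{\Lambda(N),1\}.
\]
Then
\[
J\ge\frac{cN_iH}{1+\sqrt{\sigma(N)}}\qquad\text{and}\qquad J\ge\frac{cN_iH\gamma}{\lambda}.
\]
\end{lem}

\begin{proof}
We will choose an integer $a\ge1$ separately for each bound. Let $\pi$ be given by Lemma \ref{lem:leave}. Put $b=j-H$, and start the walk under $\P^b$ at height $j+a$, with $X_0$ distributed as $\pi$. It suffices to prove that
\begin{equation}\label{eq:goal}
\P^b[\tau<\infty]\le3/4 .
\end{equation}
Indeed, Lemma \ref{lem:leave} and \eqref{eq:h} then give
\[
J\ge\frac{N_i}{2a}\cdot\frac{a+H}{4}\ge\frac{N_iH}{8a}.
\]

Let $B_\ell=\{x:(x,j+\ell)\in K\}$. By \eqref{eq:above}, the walk can hit $K$ only in the layers $j+\ell$ with $-H<\ell\le i/2$. All sums over $\ell$ below are over this range. In this range $|B_\ell|\le N_k\le N^{1/4}$, by \eqref{eq:lead}. Also $H+i/2\le k\le\log N$. So if $N_*$ is large, then
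\begin{equation}\label{eq:late}
(d+2)\sum_\ell(H+\ell)\sqrt{\frac{2|B_\ell|}{N}}\le\sqrt2\,(d+2)\,\frac{\log^2N}{N^{3/8}}\le\frac18 .
\end{equation}
Below, $C_1$ denotes a sufficiently large constant depending on $d$.

\medskip\noindent\emph{The first bound.} Write $\sigma=\sigma(N)$ and take $a=\lceil C_1(1+\sqrt\sigma)\rceil$. By \eqref{eq:spread}, there is an event $\mathcal E$, determined by $X_\sigma$ and independent auxiliary randomness, such that
\[
\P[\mathcal E]\ge3/4,\qquad \P[\mathcal E,\ X_s=x]\le1/N\quad\text{for all $x$ and all }s\ge\sigma.
\]
If $\tau<\infty$, then one of the following four events occurs.
\begin{enumerate}
\item $Y_s\le j+a/2$ for some $s\le\sigma$. By Lemmas \ref{lem:cond}(ii) and \ref{lem:Z}(ii), this has probability at most $8\sigma/a^2\le1/8$.

\item $X$ visits $B^+=\bigcup_{\ell>a/2}B_\ell$ by time $\sigma$. By \eqref{eq:above}, $|B^+|\le2N_ie^{-a}$. The law of $X_s$ has atoms at most $2/N_i$ at all times. Counting the starting point and the expected number of jumps into $B^+$, we bound the probability by
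\[
(1+d\sigma)\frac{2|B^+|}{N_i}\le4(1+d\sigma)e^{-a}\le\frac18.
\]

\item $\mathcal E$ fails. This has probability at most $1/4$.

\item $\mathcal E$ holds, and the walk visits $K$ at some time $s\ge\sigma$. By Lemma \ref{lem:cond}(iii),(iv) and \eqref{eq:late}, this has probability at most $(d+2)\sum_\ell(H+\ell)|B_\ell|/N\le1/8$.
\end{enumerate}
This proves \eqref{eq:goal}.

\medskip\noindent\emph{The second bound.} We may assume that $\gamma>0$. Note that $\lambda\ge1$. Take
\[
a=\lceil C_1\lambda/\gamma\rceil,\qquad s_\ell=\frac{\lambda}{\gamma}\,(a-2\ell)_+ .
\]
If the walk visits layer $j+\ell$ at a time $s<s_\ell$, then
\[
Y_s-Y_0=\ell-a<-\frac a2-\frac{\gamma s}{2\lambda}.
\]
By Lemmas \ref{lem:cond}(ii) and \ref{lem:Z}(ii), the probability that this happens for some $\ell$ is at most $e^{-\gamma a/(8\lambda)}\le1/4$.

It remains to bound visits to $B_\ell\times\{j+\ell\}$ at times $s\ge s_\ell$. We have $\|\pi\|_2^2\le2/N_i$. So Lemma \ref{lem:nash} and the Cauchy--Schwarz inequality give
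\[
\P[X_s\in B_\ell]\le\sqrt{\frac{2|B_\ell|}{N}}+e^{-\gamma s}\sqrt{\frac{2|B_\ell|}{N_i}}.
\]
Insert this in Lemma \ref{lem:cond}(iv) and sum over $\ell$. The first terms contribute at most $1/8$, by Lemma \ref{lem:cond}(iii) and \eqref{eq:late}. The second terms contribute at most
\begin{equation}\label{eq:early}
\frac{\sqrt2\,(d+2)}{\gamma}\sum_\ell\sqrt{\frac{|B_\ell|}{N_i}}\;e^{-\lambda(a-2\ell)_+}.
\end{equation}
For $\ell\le0$, \eqref{eq:lead} gives $|B_\ell|\le N_ie^{\lambda(1-2\ell)}$, so the summand is at most $e^{\lambda(1-a+\ell)}\le e^{1-a+\ell}$. For $\ell\ge1$, \eqref{eq:above} shows that the summand is at most $e^{1-\ell-(a-2\ell)_+}$. In both cases it is at most $e^{1-a/2-|\ell-a/2|}$. Hence \eqref{eq:early} is at most
\[
\frac{C}{\gamma}\,e^{-a/2}\le\frac{C}{\gamma}\,e^{-C_1/(2\gamma)}\le\frac{2C}{C_1}\le\frac14 .
\]
This proves \eqref{eq:goal} again.
\end{proof}

\subsection{A small gain on every scale}

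If the walk spreads over only $e^{c\sqrt s}$ vertices in time $s$, a single passage through the lower layers gains at most a constant factor. The next lemma multiplies such gains over all scales.

\begin{lem}\label{lem:scales}
Let $q\ge q_*$. Suppose that the top layer of $K$ is $j$, and that $L(j-\ell)\le q^{2\ell+1}$ for all $\ell\ge0$. Then
\[
\min_xu(x,j+1)\ge c\exp\Big(\frac{c\,S(G)}{\log q}\Big).
\]
\end{lem}

\begin{proof}
For $r\ge0$ let $\mu_r=2^{-r}\min_xu(x,j+2^r)$. By Lemma \ref{lem:field}(i), $\mu_r\ge1$. Fix $r$ and put
\[
R=2^r,\qquad N=\mathcal N(R^2),\qquad H=\min\Big\{R,\ \Big\lfloor\frac{\log N}{4\log q}\Big\rfloor\Big\}.
\]
We claim that every measure $\rho$ on $G$ of mass at least $3/4$, with atoms at most $1/N$, satisfies
\begin{equation}\label{eq:rho}
\sum_x\rho(x)u(x,j)\ge\frac{H\mu_{r+1}}{3}.
\end{equation}
We may assume that $H\ge1$. Put $b=j-H$. By Lemma \ref{lem:cond}(iii),(iv),
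\[
\sum_x\rho(x)\P^b_{(x,j)}[\tau<\infty]\le\frac{d+2}{N}\sum_{\ell=0}^{H-1}(H-\ell)q^{2\ell+1}\le\frac{H^2q^{2H}}{4N}\le\frac{q^{4H}}{4N}\le\frac14 .
\]
Now stop the walk at $\tau\wedge\tau_{j+2R}$ and use \eqref{eq:hR}. This gives
\[
\sum_x\rho(x)u(x,j)\ge2R\mu_{r+1}\cdot\frac{H}{2R+H}\cdot\frac12,
\]
and \eqref{eq:rho} follows since $H\le R$.

Next, start the walk at $(x,j+R)$ and stop it at $\zeta=\tau_j\wedge\tau_{j+2R}$. It does not meet $K$ before $\zeta$, so $u(x,j+R)=\E[u(Z_\zeta)]$. With probability $1/2$ it stops in $G_{j+2R}$, and this contributes at least $R\mu_{r+1}$. By Lemma \ref{lem:Z}(iii) and symmetry, the event $\{\zeta\ge R^2,\ Y_\zeta=j\}$ has probability at least an absolute constant $c_0\in(0,1)$. This event depends only on $Y$. On it, by \eqref{eq:spread}, the conditional law of $X_\zeta$ given $Y$ dominates a measure $\rho$ as in \eqref{eq:rho}. Therefore
\[
\mu_r\ge\Big(1+\frac{c_0H}{3R}\Big)\mu_{r+1}.
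\]
Finally,
\[
\frac HR\ge\frac{\min\{1,\ 2^{-r}\log\mathcal N(4^r)\}}{4\log q}-2^{-r}.
\]
Multiplying over $r$, and using $\log(1+x)\ge x/2$ on $[0,1]$, we get
\[
\log\mu_0\ge\frac{c_0}{6}\Big(\frac{S(G)}{4\log q}-2\Big).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:upper}}

\begin{proof}[Proof of (a) and (b)]
Let $\gamma=\min\{\Lambda(N),1\}$ and $a_0=\min\{1+\sqrt{\sigma(N)},\,1/\gamma\}$. Then $a_0\ge1$, and $1/\gamma\le d/\Lambda(N)$. So it suffices to prove that $\E[T_m]\le Cmn\,a_0/\log N$. For bounded $N$ this follows from $T_m\le mn$, so we assume that $N$ is large.

Define a ladder by
\[
k=\Big\lfloor\frac{\log N}{4\log(30q_*)}\Big\rfloor,\qquad
q_i=q_*\Big\lceil\frac{k}{k+1-i}\Big\rceil^2\quad(1\le i\le k).
\]
Since $k^k/k!\le e^k$, we have $N_k\le(4e^2q_*)^k\le N^{1/4}$.

Let $(j,i)$ be leading, and put $r=k+1-i$. Then
\begin{equation}\label{eq:ratio}
N_i\ge(k/r)^2N_{i-1},
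\end{equation}
and this also holds for $i=0$. If $r\le3$, then Lemma \ref{lem:leave} and \eqref{eq:ratio} give $J\ge kN_{i-1}/18$.

If $r\ge4$, apply Lemma \ref{lem:pass} with $H=\lfloor r/4\rfloor\ge r/8$. We have $i+2H-1\le k-r/2$. So the ratios that define $\lambda$ are at most $q_*\lceil2k/r\rceil^2$. As $k/r\ge1/2$, it follows that $\lambda\le Ck/r$. The two bounds of the lemma and \eqref{eq:ratio} now give
\[
J\ge\frac{cN_iH}{a_0\,(k/r)}\ge\frac{cN_ir^2}{a_0k}\ge\frac{ck}{a_0}N_{i-1}.
\]
Thus Proposition \ref{prop:score} applies with $V=ck/a_0\ge c\log N/a_0$.
\end{proof}

\begin{proof}[Proof of (c)]
Let $q=\lceil q_*e^{\sqrt{S(G)}}\rceil$, and use the ladder $N_i=q^i$ with $k=\lfloor\log n/\log q\rfloor$. Let $(j,i)$ be leading. If $i\ge1$, then Lemma \ref{lem:leave} gives $J\ge(q/2)N_{i-1}$.

If $i=0$, then $j$ is the top layer of $K$, by \eqref{eq:above}. Moreover $L(j-\ell)\le q^{2\ell+1}$ for all $\ell\ge0$. This follows from \eqref{eq:lead} when $2\ell+1\le k$, and from $n<q^{k+1}$ otherwise. Since $\log q\le\sqrt{S(G)}+C$, Lemma \ref{lem:scales} gives $J\ge c\exp(c\sqrt{S(G)})$.

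So Proposition \ref{prop:score} applies with $V=c\exp(c\sqrt{S(G)})$.
\end{proof}

\section{Density}\label{sec:density}

\subsection{Definition and bounds}

Let $A_\infty=\bigcup_tA_t$, and put
\[
D(m)=\frac{1}{mn}\,\big|A_\infty\cap(G_1\cup\dots\cup G_m)\big|,\qquad D=\lim_{m\to\infty}D(m).
\]
The limit exists almost surely and is deterministic \cite[Section 4.1]{BY}. By bounded convergence, $D=\lim_m\E[D(m)]$.

\begin{thm}\label{thm:density}
For every connected $d$-regular graph $G$ on $n$ vertices,
\[
\frac{c}{\tm}\le D\le C\min\Big\{\frac{\sqrt{\tm}}{\log n},\ \frac{t_\infty}{\log^2n}\Big\}.
\]
In particular, $D$ is of order $1/\log n$ under the hypothesis of Theorem \ref{thm:sharp}. Each bound in Theorem \ref{thm:upper}, divided by $mn$, is also an upper bound on $D$.
\end{thm}

This follows from Theorem \ref{thm:upper}, Corollary \ref{cor:upper}, Theorem \ref{thm:lower} and the identity $D=\lim_m\E[T_m]/(mn)$. The identity is \cite[Theorem 4.2]{BY}. We give a short proof with an explicit error term, based on the lemma that also drives our lower bound.

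\subsection{The field at a layer that has been reached}

Note that $K_t$ meets $G_y$ exactly when $t\ge T_{y-1}$.

\begin{lem}\label{lem:budget}
For every $y\ge2$,
\[
\E\Big[\sum_{t\ge T_{y-1}}\bar u_t(y)\Big]\le2n\,\tm .
\]
\end{lem}

\begin{proof}
Let $\varphi_s(y)=\P[Y_s-Y_0=y]$. For $z=(x,y)$ and $z'=(x',y')$, define
\[
\Gamma(z,z')=\int_0^\infty\varphi_s(y'-y)\Big(p_s(x,x')-\frac1n\Big)\,ds .
\]
The total variation distance of $p_s(x,\cdot)$ from uniform is at most $2^{-\lfloor s/\tm\rfloor}$; see \cite[Section 4.5]{LP}. Hence the integral converges, and for every $z$,
\begin{equation}\label{eq:Gamma}
\sum_{z'}\Gamma(z,z')_+\le\int_0^\infty\sum_{x'}\Big(p_s(x,x')-\frac1n\Big)_+ds\le2\tm .
\end{equation}

Fix $t$, and let $f(z)=u(z)-\bar u(y(z))$. This function is bounded and has mean zero on every layer. So $\E_z[f(Z_s)]\to0$ as $s\to\infty$. By Lemma \ref{lem:field}(ii), $\Delta f(z')=n\omega(z')-\omega(G_{y(z')})$. Therefore
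\[
f(z)=-\int_0^\infty\E_z[\Delta f(Z_s)]\,ds=-n\sum_{z'}\omega(z')\Gamma(z,z').
\]
If $z\in K_t\cap G_y$, then $u_t(z)=0$, and this identity becomes
\begin{equation}\label{eq:identity}
\bar u_t(y)=n\,\E[\Gamma(z,\xi_{t+1})\mid\F_t].
\end{equation}

At time $T_{y-1}$, choose a point $z$ of $K_{T_{y-1}}\cap G_y$ by a fixed rule. It stays in $K_t$ forever, so \eqref{eq:identity} holds for all $t\ge T_{y-1}$. Hence
\[
\E\Big[\sum_{t\ge T_{y-1}}\bar u_t(y)\Big]\le n\,\E\Big[\sum_{t\ge T_{y-1}}\Gamma(z,\xi_{t+1})_+\Big].
\]
No site is added twice, so the sum on the right is at most $2\tm$ by \eqref{eq:Gamma}.
\end{proof}

\begin{cor}
For all $m\ge1$,
\[
\E[T_m]\le mn\,\E[D(m)]\le\E[T_m]+2n\,\tm .
\]
In particular, $D=\lim_m\E[T_m]/(mn)$.
\end{cor}

\begin{proof}
The first $T_m$ particles lie in layers $1,\dots,m$. By Lemma \ref{lem:field}(iii), particle $t+1$ sticks in one of these layers with conditional probability at most $\bar u_t(m+1)$. Sum over $t\ge T_m$, and apply Lemma \ref{lem:budget} with $y=m+1$.
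\end{proof}

\section{Lower bound on the time to reach a layer}\label{sec:lower}

\begin{thm}\label{thm:lower}
For every connected $d$-regular graph $G$ on $n$ vertices and every $m\ge2\log n$,
\[
\E[T_m]\ge\frac{c\,mn}{\tm}.
\]
\end{thm}

Let $h_t=\bar u_t(M(t))$. By Lemma \ref{lem:field}(iii), this is the mean depth below the top layer at which the next particle sticks. We show that the speed of the cluster is controlled by $h_t$, while Lemma \ref{lem:budget} controls the sum of the squares $h_t^2$.

\begin{lem}\label{lem:square}
For all $m\ge1$, we have $\E\big[\sum_{t<T_m}h_t^2\big]\le4mn\,\tm$.
\end{lem}

\begin{proof}
The function $\bar u_t$ is nonnegative, is $1$-Lipschitz, and vanishes for $y\le1$. So
\[
\sum_{y=2}^{M(t)}\bar u_t(y)\ge\sum_{\ell\ge0}(h_t-\ell)_+\ge\frac{h_t^2}{2}.
\]
For $t<T_m$ we have $M(t)\le m$. Also $y\le M(t)$ means that $t\ge T_{y-1}$. So the claim follows by summing Lemma \ref{lem:budget} over $2\le y\le m$.
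\end{proof}

\begin{lem}\label{lem:atom}
For all $t$, we have $\max_z\omega_t(z)\le C(h_t+\sqrt{\tm})/n$.
\end{lem}

\begin{proof}
Fix $t$, and let $U=\max\{u(z):y(z)\le M\}$. If $y(z)>M$, then the strong Markov property gives $u(z)=y(z)-M+\E_z[u(Z_{\tau_M})]$. Together with Lemma \ref{lem:field}(iii), this shows that for all $x$ and $y$,
\[
u(x,y)\le U+(y-M)_+,\qquad \bar u(y)\le h+(y-M)_+ .
\]
Let $s=\tm$, and let $y(z)\le M$. The function $u$ is subharmonic and grows linearly, so $u(z)\le\E_z[u(Z_s)]$. Given $Y_s$, the law of $X_s$ is within total variation distance $1/4$ of uniform. Hence
\[
u(z)\le\E_z\Big[\bar u(Y_s)+\frac14\max_xu(x,Y_s)\Big]\le h+\frac U4+\frac54\,\E[(Y_s-Y_0)_+].
\]
By symmetry, $\E[(Y_s-Y_0)_+]\le\sqrt{2s}/2$. Maximizing over $z$ gives $U\le\frac43(h+\sqrt{\tm})$.

By Lemma \ref{lem:field}(ii), $n\omega(z)\le(d+2)(U+1)$ for every $z$. The claim follows since $\tm\ge1/(2d)$.
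\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $\Phi_t=\sum_{z\in A_t}e^{y(z)}$. Then $\Phi_0=n$ and $\Phi_{T_m}\ge e^m$. Every point of $\partial A_t$ has a neighbor in $A_t$, so $\sum_{z\in\partial A_t}e^{y(z)}\le e(d+2)\Phi_t$. By Lemma \ref{lem:atom},
\[
\E[\log\Phi_{t+1}-\log\Phi_t\mid\F_t]\le\frac1{\Phi_t}\sum_{z\in\partial A_t}\omega_t(z)e^{y(z)}\le\frac Cn\big(h_t+\sqrt{\tm}\big).
\]
Summing up to the bounded stopping time $T_m$,
\begin{equation}\label{eq:speed}
\frac m2\le m-\log n\le\frac Cn\Big(\E\Big[\sum_{t<T_m}h_t\Big]+\sqrt{\tm}\,\E[T_m]\Big).
\end{equation}
Put $\theta=\tm\,\E[T_m]/(mn)$. By the Cauchy--Schwarz inequality and Lemma \ref{lem:square},
\[
\E\Big[\sum_{t<T_m}h_t\Big]\le\big(\E[T_m]\cdot4mn\,\tm\big)^{1/2}=2mn\sqrt\theta .
\]
Also $\sqrt{\tm}\,\E[T_m]\le\sqrt{2d}\,mn\,\theta$, since $\tm\ge1/(2d)$. So \eqref{eq:speed} gives $1/2\le C(\sqrt\theta+\theta)$. Hence $\theta\ge c$.
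\end{proof}

Families of $d$-regular expanders exist for every $d\ge3$; see \cite{HLW}. They have $\tm=O(\log n)$, so the following corollary applies to them.

\begin{cor}
Consider any family of connected $d$-regular graphs with $n\to\infty$ and $\tm=n^{o(1)}$, and let $\beta<1$. Then $\E[T_m]>mn^\beta$ for all large $n$ and all $m\ge2\log n$. In particular, Conjecture 2.2 of \cite{BY} is false.
\end{cor}

\section{Open problems}\label{sec:open}

\begin{enumerate}
\item Is $D\le C/\log n$ for every connected $d$-regular graph? By Theorem \ref{thm:density}, no bound of smaller order can hold for all bases. We cannot even prove that $D\to0$ in general. For tori of fixed dimension $S(G)$ is bounded, and Theorem \ref{thm:upper} gives only a constant.

\item The conjecture of Benjamini and Yadin may still hold for the tori $(\Z/L\Z)^k$ with $k$ fixed. These have $\tm\le CL^2$, so Theorem \ref{thm:lower} forces $\beta\ge1-2/k$. What is the correct exponent?

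\item For random $d$-regular graphs with $d\ge3$, does $D\log n$ converge as $n\to\infty$?
\end{enumerate}

\appendix

\section{The vertical coordinate}\label{app:Z}

The process $Y$ jumps up at rate $1$ and down at rate $1$.

\begin{lem}\label{lem:Z}
\begin{enumerate}
\item[(i)] Let $y,y'>b$, and start $Y$ at $y$. The expected time spent at $y'$ before $\tau_b$ is $\min\{y,y'\}-b$. For $R\ge y$, the probability that $\tau_R<\tau_b$ is $(y-b)/(R-b)$.
\item[(ii)] Let $Y_0=0$, $v>0$ and $0<\kappa\le2$. Then
\[
\P\Big[\min_{s\le\sigma}Y_s\le-v\Big]\le\frac{2\sigma}{v^2},\qquad
\P[\,Y_s\le-v-\kappa s\text{ for some }s\,]\le e^{-\kappa v/2}.
\]
\item[(iii)] Let $Y_0=0$, and let $R\ge1$ be an integer. Then
\[
\P[\,|Y_s|<R\text{ for all }s\le R^2\,]\ge e^{-\pi^2/4}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) consists of the usual gambler's ruin formulas. The first bound in (ii) is Kolmogorov's inequality. For the second, put $\theta=\kappa/2$ and consider the martingale $\exp(-\theta Y_s-2s(\cosh\theta-1))$. Since $\cosh\theta-1\le\theta^2$, it is at least $e^{\theta v}$ whenever $Y_s\le-v-\kappa s$. Now apply the maximal inequality.

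For (iii), let $\alpha=2-2\cos(\pi/2R)\le\pi^2/(4R^2)$. Stop the martingale $e^{\alpha s}\cos(\pi Y_s/2R)$ at time $R^2$ or when $|Y_s|=R$, whichever comes first. This shows that the probability is at least $e^{-\alpha R^2}$.
\end{proof}

Under $\P^b$, the height starts at a fixed value above $b$, and jumps from $y$ to $y\pm1$ at rate $(y-b\pm1)/(y-b)$. This is the Doob transform of $Y$, killed at $b$, by the function $y-b$. The coordinate $X$ keeps its law and is independent of $Y$.

\begin{lem}\label{lem:cond}
\begin{enumerate}
\item[(i)] Let $b<y(z)\le R$, and let $\mathcal A$ be an event determined by the path up to $\tau_R$. Then
\[
\P_z[\mathcal A,\ \tau_R<\tau_b]=\frac{y(z)-b}{R-b}\,\P^b_z[\mathcal A].
\]
\item[(ii)] The height under $\P^b$ can be coupled to stay at or above an unconditioned height with the same starting point.
\item[(iii)] For $y>b$, we have $\int_0^\infty\P^b[Y_s=y]\,ds\le y-b$.
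\item[(iv)] Let $W\subseteq G$, $y>b$ and $s_0\ge0$. Let $\mathcal E$ be an event determined by $(X_s)_{s\le s_0}$ and independent auxiliary randomness. Then
\begin{multline*}
\P^b\big[\mathcal E,\ Z_s\in W\times\{y\}\text{ for some }s\ge s_0\big]\\
\le(d+2)\int_{s_0}^\infty\P^b[Y_s=y]\;\P[\mathcal E,\ X_s\in W]\,ds .
\end{multline*}
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) is the defining property of the Doob transform. For (ii), note that the conditioned up rate is at least $1$ and the conditioned down rate is at most $1$. So we may let every upward jump of the unconditioned height be shared, and likewise every downward jump of the conditioned height. For (iii), Lemma \ref{lem:Z}(i) shows that the integral from the starting height $y_0$ equals
\[
(\min\{y_0,y\}-b)\,\frac{y-b}{y_0-b}\le y-b.
\]
For (iv), the total jump rate under $\P^b$ is still $d+2$. So a walk that visits the set at a time $s\ge s_0$ then spends expected time at least $1/(d+2)$ in it. The integral is the expected time spent in the set after $s_0$, on the event $\mathcal E$.
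\end{proof}

\section{The walk on the base graph}

The next lemma is the Nash inequality argument of Goel, Montenegro and Tetali \cite{GMT}, in the form that we need.

\begin{lem}\label{lem:nash}
Let $\pi_s$ be the law of $X_s$, and let $0\le\gamma\le\Lambda(N)$. Then
\[
\|\pi_s\|_2^2\le\frac2N+e^{-2\gamma s}\|\pi_0\|_2^2 .
\]
\end{lem}

\begin{proof}
The function $f=(\pi_s-1/N)_+$ is supported on at most $N$ vertices, and $f^2\ge\pi_s^2-2\pi_s/N$ pointwise. Hence
\[
-\frac12\,\frac{d}{ds}\|\pi_s\|_2^2=\mathcal D(\pi_s)\ge\mathcal D(f)\ge\gamma\|f\|_2^2\ge\gamma\Big(\|\pi_s\|_2^2-\frac2N\Big).
\]
Integrating this inequality gives the claim.
\end{proof}

In \cite{BY}, a lazy step moves to a uniform point among the current vertex and its neighbors. The mixing time $\m(G)$ is the number of lazy steps after which all transition probabilities are at least $1/(2n)$.

\begin{lem}\label{lem:compare}
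The inequalities \eqref{eq:compare} hold.
\end{lem}

\begin{proof}
If $s<1/(2d)$, then $p_s(x,x)-1/n>e^{-1/2}-1/3>1/4$. So $\tm\ge1/(2d)$. The bound $\tm\le t_\infty$ is immediate from the definitions. The bound on $t_\infty$ follows from $p_s(x,x')\le1/n+e^{-s\,\gap(G)}$.

After $3\m(G)$ lazy steps, the total variation distance from uniform is at most $1/8$. The walk $X$ makes lazy steps at rate $d+1$, so it makes at least $3\m(G)$ of them by time $C\m(G)$ with probability at least $7/8$. Hence $\tm\le C\m(G)$.

Finally, let $f$ have $\|f\|_2=1$ and support of size at most $\sqrt n$. By the spectral theorem and Jensen's inequality,
\[
e^{-t_\infty\mathcal D(f)}\le\sum_{x,x'}f(x)p_{t_\infty}(x,x')f(x')\le\frac{5}{4n}\|f\|_1^2\le\frac{5}{4\sqrt n}.
\]
So $\Lambda(\sqrt n)\ge\log(4\sqrt n/5)/t_\infty\ge c\log n/t_\infty$.
\end{proof}

\end{document}
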